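\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

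\begin{document}
\title[Energy-critical NLS beyond the Hardy constant]{The energy-critical NLS with inverse-square potential beyond the Hardy constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the equation $iu_t=-\Delta u+a|x|^{-2}u+|u|^4u$ on $\R^3$ for every real $a$. When $a<-\frac14$, the linear operator is unbounded below and a singular static solution takes over the role of the vacuum. We prove global well-posedness and scattering about this state for renormalized energies below the sharp threshold $2\sqrt3\,\pi\log(2+\sqrt3)\,|a+\frac14|$. This holds without symmetry when $a$ is close to $-\frac14$, and for radial data for all $a<-\frac14$. For very negative $a$ the symmetry cannot be dropped. When $a\geq-\frac14$, the proof covers all data of finite energy.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{100mm}
{\small {\bf Key Words:} Nonlinear Schr\"odinger equation; inverse-square potential; fall to the center; scattering}\\
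{\small {\bf AMS Classification:} 35Q55, 35P25, 35B40.}
\end{minipage}
\end{center}

\section{Introduction}

This paper concerns the defocusing energy-critical equation
\begin{equation}\label{nls}
i\partial_tu=-\Delta u+\tfrac{a}{|x|^2}u+|u|^4u,\qquad (t,x)\in\R\times\R^3,
\end{equation}
with no restriction on the real constant $a$. For $a=0$, the large-data theory is due to Bourgain \cite{Bo} in the radial case and to Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT} in general.

\begin{theorem}[\cite{CKSTT}]\label{T:free}
Let $a=0$. Each $u_0\in\dot H^1(\R^3)$ launches a solution $u\in C(\R;\dot H^1)\cap L^{10}_{t,x}$ of \eqref{nls}. It conserves energy, and $e^{-it\Delta}u(t)$ converges in $\dot H^1$ as $t\to\pm\infty$.
\end{theorem}

Killip, Miao, Visan, Zhang, and Zheng \cite{KMVZZ} extended global well-posedness and scattering to $a>-\frac14+\frac1{25}$, and Yang \cite{Yang} obtained the analogue in dimensions four to six. At the Hardy constant $a=-\frac14$, well-posedness for subcritical nonlinearities was studied by Suzuki \cite{Suz}, while Mizutani \cite{Miz} showed that the endpoint Strichartz estimate fails. We know of no well-posedness or scattering result for \eqref{nls} when $a<-\frac14$. That regime is our main subject.

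When $a<-\frac14$, the space $\dot H^1$ is no longer the right setting. Arbitrarily small test functions then have negative energy, so an energy-conserving solution starting from one of them cannot approach a free wave in $\dot H^1$. The nonlinearity, however, supplies a new vacuum. Put
\[
\gamma:=-\tfrac14-a,\qquad c:=\max\{\gamma,0\}^{1/4},\qquad \Phi(x):=c|x|^{-1/2}.
\]
The functions $e^{i\theta}\Phi$ are static solutions, which we call \emph{vacua}. Such singular states are familiar in elliptic theory \cite{GV}. The idea that a repulsive nonlinearity arrests the fall to the center in this way appears in the physics literature \cite{SM}.

We measure the energy relative to the vacua. With $Du:=\nabla u+\frac{x}{2|x|^2}u$, let
\begin{equation}\label{energy}
E(u):=\int_{\R^3}\tfrac12|Du|^2+\Bigl[\tfrac16|u|^6-\tfrac{\gamma}{2|x|^2}|u|^2+\tfrac13\Phi^6\Bigr]\,dx.
\end{equation}
The bracket is non-negative, and $E$ vanishes exactly on the vacua. Let $\cE$ be the set of $u\in H^1_{\rm loc}(\R^3\setminus\{0\})$ with $E(u)<\infty$. We say that $f_n\to f$ in $\cE$ if $f_n\to f$ in $L^2_{\rm loc}$ and $E(f_n)\to E(f)$. By Fatou's lemma, this forces $Df_n\to Df$ in $L^2$ and convergence of the bracket in $L^1$.

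For $a>-\frac14$, $E$ is the usual energy and $\cE=\dot H^1$, with its usual topology. For $a=-\frac14$, $\cE$ contains $\dot H^1$. For $a<-\frac14$, it contains $\Phi+\dot H^1$. We understand \eqref{nls} in the sense of distributions away from $x=0$; no self-adjoint extension has to be chosen. For $\gamma>0$ we set
\[
E_*:=2\sqrt3\,\pi\log(2+\sqrt3)\,\gamma .
\]
Our main result is the following.

\begin{theorem}\label{T:main}
There are an absolute constant $\gamma_0>0$ and numbers $\eps(a)>0$ with the following property. Let $\cA$ be the set of $f\in\cE$ with $E(f)\leq B$, in any one of these cases:
\begin{enumerate}
\item[(i)] $a\geq-\frac14$ and $B<\infty$;
\item[(ii)] $-\frac14-\gamma_0\leq a<-\frac14$ and $B<E_*$;
\item[(iii)] $a<-\frac14$, $B<E_*$, and only radial $f$ are admitted;
\item[(iv)] $a<-\frac14$ and $B\leq\eps(a)$.
\end{enumerate}
For each $u_0\in\cA$ there is a unique solution $u\in C(\R;\cE)$ of \eqref{nls} with $u(0)=u_0$. It conserves $E$, and $u(t)$ depends continuously on $(t,u_0)$. Any two such solutions obey
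\begin{equation}\label{lip}
\sup_{t\in\R}\|u(t)-\tilde u(t)\|_{L^2}\leq C(a,B)\|u_0-\tilde u_0\|_{L^2}.
\end{equation}
Moreover, there are unique $u_\pm\in\dot H^1(\R^3)$ such that
\begin{equation}\label{scat}
\lim_{t\to\pm\infty}E\bigl(u(t)-e^{it\Delta}u_\pm\bigr)=0.
\end{equation}
\end{theorem}

For $a>-\frac14$, \eqref{scat} is convergence in $\dot H^1$. Completeness of the linear wave operators then allows one to replace $e^{it\Delta}$ by the linear flow with potential, which is the formulation in \cite{KMVZZ}. We do not assert an $L^{10}_{t,x}$ bound beyond the range of that paper; note that $|x|^{-1/2}\notin L^{10}_{\rm loc}$. Its place is taken by Proposition~\ref{P:count}.

The next theorem shows that the threshold in (ii) and (iii) cannot be raised, and that (ii) cannot hold for all $a$.

\begin{theorem}\label{T:sharp}
For every $a<-\frac14$ there is a radial static solution of energy $E_*$. For $a\leq-\frac{21}4$ there is a non-radial static solution with $0<E<E_*$. Neither satisfies \eqref{scat}.
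\end{theorem}

We do not determine the best value of $\gamma_0$, nor the non-radial threshold when $\gamma>\gamma_0$.

Let us describe the proof. The local theory of \cite{KMVZZ} differentiates the nonlinearity, which is not possible here. Instead, in Section~\ref{S:stab} we estimate differences of solutions in $L^2$. Differences in time serve a similar purpose in the recent work of Liu \cite{Liu} on the mass-critical problem.

For $a<-\frac14$ this estimate meets two obstacles. First, the linearization about $\Phi$ contains a large inverse-square potential that is only real-linear, and its phase component sits exactly at the Hardy constant. Second, the phase of a finite-energy solution need not converge as $x\to0$. We overcome the first by conjugating the linearized flow to the free one with explicit Mellin multipliers. These are modeled on the wave operators found for scalar problems in \cite{BDG}. They have a pole, which we cancel by using the conservation of mass; compare the use of the density as an unknown in \cite{GNT}. The second obstacle is removed by a slowly varying gauge. At $a=-\frac14$ we use instead the monotonicity of the nonlinearity.

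From \cite{KMVZZ} we take two ideas: concentration far from the origin is governed by Theorem~\ref{T:free}, and concentration near it by a virial identity. The usual virial identity has no sign about $\Phi$. In Section~\ref{S:weak} we recover coercivity by combining three identities in polar variables. This is where the condition $E<E_*$ enters.

Unlike \cite{Bo,CKSTT,KMVZZ}, we do not induct on the energy. Following ideas of Tao \cite{Tao05,Tao07}, in Section~\ref{S:prof} we attach weak asymptotic states to every weak solution. Section~\ref{S:rigid} shows that a solution with no incoming radiation is a vacuum, in the spirit of \cite{DKM}. The enemy there is a self-similar solution emerging from $\Phi$. The conserved mass is no longer coercive, so we exclude it with exponential weights of Froese--Herbst type \cite{FH}. In Section~\ref{S:proof}, Bessel's inequality bounds the number of times a solution can concentrate, and Theorem~\ref{T:main} follows. Theorem~\ref{T:sharp} is proved in Section~\ref{S:sharp}.

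\section{Preliminaries}

Implicit constants may depend on $a$ and on the energy bound $B$, unless they are called absolute. Inner products are linear in the first slot.

Write $x=r\omega$ and $r=e^s$, so that $(s,\omega)$ ranges over the cylinder $\cC=\R\times S^2$. To a function $u$ on $\R^3$ we always associate $v=r^{1/2}u$ on $\cC$, and we pass freely between the two. Derivatives and norms of functions on $\cC$ refer to the product metric. Thus
\[
\|u\|_{L^2(\R^3)}=\|rv\|_2,\quad \||x|^{-1}u\|_{L^2(\R^3)}=\|v\|_2,\quad \|u\|_{L^6(\R^3)}=\|v\|_6 .
\]
Equation \eqref{nls} becomes
\begin{equation}\label{cyl}
\cP v=G(v),\qquad \cP:=ir^2\partial_t+\Delta_{\cC},\qquad G(v):=(|v|^4-\gamma)v,
\end{equation}
and $E=\int_\cC\frac12|\nabla v|^2+W(v)$, where $W(v)=\frac16|v|^6-\frac\gamma2|v|^2+\frac13c^6$. The free Schr\"odinger operator corresponds to $\cP-\frac14$. Scaling acts by $(t,s)\mapsto(e^{2s_0}t,s+s_0)$.

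We write $v_\circ(s)$ for the mean of $v$ over $S^2$ and $v_\perp:=v-v_\circ$. We set $\cC_s:=[s-1,s+1]\times S^2$ and let $E(v;A)$ be the energy in the set $A$. On each $\cC_s$ we have $H^1\subset L^6\cap L^\infty_sL^4_\omega\subset L^{10}_sL^5_\omega$.

\begin{lemma}[The energy space]\label{L:energy}
Let $E(v)\leq B$.

\noindent{\upshape(a)} We have $\|v_\perp\|_{H^1}+\|\partial_sv_\circ\|_2\leq CE(v)^{1/2}$ with $C$ absolute. Moreover, $v$ is bounded in $H^1(\cC_s)$ uniformly in $s$, and
\[
\|G(v)\|_{L^{6/5}(\cC_s)}\lesssim E(v;\cC_s)^{\frac12},\qquad \min_\theta\|v-ce^{i\theta}\|_{H^1(\cC_s)}\lesssim E(v;\cC_s)^{\frac12}.
\]
When $\gamma=0$, the last exponent is to be replaced by $\frac16$.

\noindent{\upshape(b)} Let $\gamma>0$ and $B<E_*$. If $v$ is radial or $\gamma\leq2$, then $1\lesssim|v_\circ|\leq2c$.
\end{lemma}

\begin{proof}
Part (a) follows from the Poincar\'e and Sobolev inequalities, because $W(v)\gtrsim(|v|-c)^6$, and $W(v)\gtrsim(|v|-c)^2$ when $\gamma\neq0$. In particular, $|v_\circ|\to c$ as $s\to\pm\infty$.

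The function $W+\frac\gamma2|\cdot|^2$ is convex and $\|\nabla v_\perp\|_2^2\geq2\|v_\perp\|_2^2$. So under the hypotheses of (b), Jensen's inequality gives $E(v)\geq E(v_\circ)$. Applying $\frac12|\partial_sv_\circ|^2+W\geq\sqrt{2W}\,|\partial_sv_\circ|$ on both sides of a point $s$, we get
\[
B\geq8\pi\Bigl|\int_{|v_\circ(s)|}^c\sqrt{2W(\rho)}\,d\rho\Bigr|,\qtq{where} 2W(\rho)=\tfrac13(c^2-\rho^2)^2(2c^2+\rho^2).
\]
Both bounds follow, since
\begin{equation}\label{Estar}
8\pi\int_0^c\sqrt{2W}\,d\rho=E_*<8\pi\int_c^{2c}\sqrt{2W}\,d\rho.\qedhere
\end{equation}
\end{proof}

We take $\gamma_0\leq1$ and $\eps(a)$ small. Then $|v_\circ|\gtrsim1$ on $\cA$ in cases (ii)--(iv).

A \emph{weak solution} is a distributional solution of \eqref{cyl} that has bounded energy and is continuous in time with values in $L^2_{\rm loc}$. As $v\in L^\infty_tH^1_{\rm loc}$ and $\partial_tv\in L^\infty_tH^{-1}_{\rm loc}$, it obeys
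\begin{equation}\label{mass}
r^2\partial_t\nn+2\partial_s\jj=0,\qtq{where}\nn:=(|v|^2)_\circ,\quad\jj:=\Im(\bar v\,\partial_sv)_\circ.
\end{equation}

\begin{lemma}[Compactness]\label{L:holder}
Weak solutions of energy at most $B$ satisfy
\begin{equation}\label{holder}
\|u(t)-u(t')\|_{L^2(\R^3)}^2\lesssim|t-t'|.
\end{equation}
Every sequence of them has a subsequence converging in $L^2_{\rm loc}(\R^3)$, locally uniformly in time, to a weak solution. Energy is lower semicontinuous under this convergence.
\end{lemma}

\begin{proof}
By scaling, consider $d=v(1)-v(0)$. The region $s\leq0$ contributes $O(1)$ to $\|rd\|_2$. Let $\chi_k$ be a cutoff supported in $\cC_k$ and equal to one for $|s-k|\leq\frac12$. Test \eqref{cyl} with $\chi_k^2d$. Lemma~\ref{L:energy} and the Poincar\'e inequality give
\[
e^{2k}\|\chi_kd\|_2^2\lesssim b_k\bigl(b_k+\|\chi_kd\|_2\bigr),\qquad b_k:=\|\nabla d\|_{L^2(\cC_k)}+\int_0^1E(v(t);\cC_k)^{\frac12}\,dt.
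\]
As $\sum b_k^2\lesssim1$, summing over $k\geq0$ proves \eqref{holder}. The remaining claims follow from the theorems of Rellich, Arzel\`a--Ascoli, and Fatou.
\end{proof}

\subsection{Linear estimates}
On $I\times\cC$ we use the norm and the space
\[
\|z\|_S:=\|rz\|_{L^\infty_tL^2}+\|z\|_{L^2_t(L^2\cap L^6)},\qquad N:=L^2_t(L^2+L^{6/5})+rL^1_tL^2 .
\]
An unadorned norm $\|\cdot\|$ is that of $L^2(I\times\cC)$.

\begin{theorem}\label{T:str}
{\upshape(a)} Let $\mu>0$, or let $\mu=0$ and $z_\circ=0$. If $(\cP-\mu)z=g$ on $I\ni0$ in the Duhamel sense, then $\|z\|_S\lesssim_\mu\|rz(0)\|_2+\|g\|_N$.

\noindent{\upshape(b)} For $a\geq-\frac14$, let $\mathcal L_a$ be the Friedrichs extension of $-\Delta+a|x|^{-2}$. Then $e^{-it\Delta}e^{-it\mathcal L_a}$ converges strongly on $L^2(\R^3)$ as $t\to\pm\infty$, and the limits are unitary.
\end{theorem}

Since $|x|^{-1}\in L^{3,\infty}$, part (a) follows from the endpoint Strichartz estimates in the Lorentz spaces $L^2_tL^{6,2}_x$ and $L^2_tL^{6/5,2}_x$. These are proved in \cite{KT} for $\mu=\frac14$, in \cite{BPST,BM} for $\mu>0$, and in \cite[Theorem~2.1]{Miz} for $\mu=0$. Part (b) follows from \cite[\S6]{BDG} by expanding in spherical harmonics.

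A distributional solution with $rz\in L^\infty_tL^2$ is a Duhamel solution if $z\in L^2_tH^1$. For $\mu=\frac14$ it suffices that $z\in L^2_tL^2$, since the equation then extends across $x=0$.

Part (a) is false for radial functions when $\mu=0$; see \cite{Miz}. The following one-sided estimate is a substitute. It is needed only when $a=-\frac14$.

\begin{lemma}\label{L:oneside}
Let $w$ be radial, with $rw\in C([0,T];L^2)$, $w\in L^\infty_tL^6$, and $\partial_sw\in L^\infty_tL^2$. Suppose $\cP w=h_1+h_2$, where $h_1,h_2$ are radial, $h_1\in L^2_t(L^2\cap L^{6/5})$, and $\delta:=\|rw(0)\|_2+\|r^{-1}h_2\|_{L^1_tL^2}<\infty$. Let $y$ be $w$ minus the Duhamel solution with data $w(0)$ and forcing $h_2$. Then for each $\Lambda\geq1$,
\[
\Lambda\|ry(T)\|_2^2+\Re\int_0^T\langle w,h_1\rangle\,dt\leq2\delta\|ry\|_{L^\infty_tL^2}+C_\Lambda\|h_1\|^2.
\]
\end{lemma}

\begin{proof}
For $\Re\zeta>0$, the Green function of $-\partial_s^2+\zeta^2r^2$ is $I_0(\zeta r_<)K_0(\zeta r_>)$. Let $\mathfrak b$ be its quadratic form at $h\in C_c^\infty(\R)$, where $\int|h|^2=1$. We claim that
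\begin{equation}\label{sector}
2\Lambda|\Im\mathfrak b|-\Re\mathfrak b\leq C_\Lambda .
\end{equation}
By scaling, take $|\zeta|=1$. Put $M(s)=\int_{-\infty}^sh$ and $A=\int_{-\infty}^0|M|^2$. For $r\leq1$,
\[
I_0(\zeta r)=1+O(r^2),\qquad K_0(\zeta r)=O(1+|s|),\qquad -\partial_sK_0(\zeta r)=1+O(r).
\]
For $r\geq1$ we have $|I_0(\zeta r)|\lesssim r^{-1/2}e^{r\Re\zeta}$ and $|K_0(\zeta r)|\lesssim r^{-1/2}e^{-r\Re\zeta}$. Also $|M(s)-M(0)|^2\leq|s|$. Therefore
\[
\mathfrak b=\int_{-\infty}^0K_0(\zeta r)\,\partial_s|M|^2\,ds+O(1+|M(0)|)=A+O(1+|M(0)|^2).
\]
Averaging over $-\ell\leq s\leq0$ gives $|M(0)|^2\leq2A/\ell+\ell$. Taking $\ell\gg\Lambda$ proves \eqref{sector}.

Suppose first that $r^{-1}h_1\in L^2_tL^2$. Then $\|ry(T)\|_2^2=-2\Im\int_0^T\langle y,h_1\rangle\,dt$. Take the Laplace transform in time and apply Plancherel's theorem and \eqref{sector}. This gives
\[
\Lambda\|ry(T)\|_2^2+\Re\int_0^T\langle y,h_1\rangle\,dt\leq C_\Lambda\|h_1\|^2.
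\]
By the Duhamel formula and unitarity, $|\int_0^T\langle w-y,h_1\rangle\,dt|\leq2\delta\|ry\|_{L^\infty_tL^2}$, and the lemma follows in this case.

In general, apply this to $\chi(s+n)w$, where $\chi$ is a smooth step from $0$ to $1$, and include the commutator $2\chi'\partial_sw+\chi''w$ in $h_1$. As $n\to\infty$, the commutator tends to zero in $L^2_tL^2$, and so does its pairing with $w$.
\end{proof}

We now turn to the linearization of \eqref{cyl} about $v=c>0$. It annihilates imaginary constants, and so does the seminorm
\[
[U]:=\|\Re U\|+\|\Im U_\perp\|+\|\partial_s\Im U_\circ\|_{L^2_tH^{-1}_s}.
\]

\begin{lemma}[The linearized flow]\label{L:model}
Let $\gamma>0$. Suppose $rU\in L^\infty([0,T];L^2)$, $[U]<\infty$, and
\[
\cP U=4\gamma\Re U+h\qtq{with}\Im h_\circ=\partial_sh_1.
\]
Then $[U]\lesssim_\gamma\|rU(0)\|_2+\|h\|+\|h_1\|$.
\end{lemma}

\begin{proof}
It suffices to prove this, uniformly in $l$, for the coefficient $f+ig$ of a real spherical harmonic of degree $l$. Let $\kappa=\sqrt{l(l+1)}$, $\beta=\sqrt{\kappa^2+4\gamma}$, and $\nu=l+\frac12$. The equation reads
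\begin{equation}\label{system}
r^2f_t+(\partial_s^2-\kappa^2)g=\Im h,\qquad -r^2g_t+(\partial_s^2-\beta^2)f=\Re h.
\end{equation}
The function $H_\kappa(z):=\Gamma(\frac{\kappa-z}4)/\Gamma(\frac{\kappa+z}4+1)$ satisfies $16H_\kappa(z-4)=(\kappa^2-z^2)H_\kappa(z)$. Hence
\[
M_1(z):=\frac{H_\nu(z)H_\nu(z-2)}{H_\beta(z)H_\kappa(z-2)}\qtq{and}M_2(z):=\frac{H_\nu(z)H_\nu(z-2)}{H_\kappa(z)H_\beta(z-2)}
\]
obey
\begin{equation}\label{intertwine}
\begin{aligned}
M_1(z-2)(z^2-\kappa^2)&=(z^2-\nu^2)M_2(z),\\
M_2(z-2)(z^2-\beta^2)&=(z^2-\nu^2)M_1(z).
\end{aligned}
\end{equation}

Recall that $\Gamma'(\zeta)/\Gamma(\zeta)=\log\zeta+O(1)$ when $\Re\zeta\gtrsim1$. So $\partial_\kappa\log H_\kappa(z)$ is bounded for $\kappa\gtrsim1$ and $-4\leq\Re z\leq0$. Moreover, $H_0(z)=-\frac{z+4}zH_4(z)$. As $|\nu-\kappa|+|\nu-\beta|\lesssim1$, on the strip $-2\leq\Re z\leq0$ we obtain
\begin{equation}\label{Mbounds}
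|M_1|\sim|M_2|\sim1\quad(l\geq1),\qquad |M_1|\sim\tfrac{1+|z|}{|z+2|},\quad|M_2|\sim\tfrac{|z|}{1+|z|}\quad(l=0).
\end{equation}
The only singularity in this strip is the pole of $M_1$ at $z=-2$ when $l=0$.

Functions in $r^{\sigma}L^2$ are superpositions of $e^{zs}$ with $\Re z=\sigma$. Using the line $\sigma=-1$, define $\tilde U=M_1(\partial_s)f+iM_2(\partial_s)g$. Both multipliers preserve real functions. Applying $M_1(\partial_s-2)$ and $M_2(\partial_s-2)$ to the two equations \eqref{system} and using \eqref{intertwine}, we find
\begin{equation}\label{conj}
(ir^2\partial_t+\partial_s^2-\nu^2)\tilde U=M_2(\partial_s-2)\Re h+iM_1(\partial_s-2)\Im h,
\end{equation}
where the multipliers now act on the line $\Re z=0$.

To justify the change of lines, mollify in time. Then $f$ and $g$ lie in $L^2\cap r^{-1}L^2$, while $r^2f_t$ and $r^2g_t$ lie in $H^{-2}\cap rL^2$. Thus Cauchy's theorem applies. For $l=0$ two modifications are needed. We write $M_2(\partial_s)g$ as the multiplier $M_2(z)/z$ acting on $\partial_sg\in H^{-1}\cap r^{-1}H^{-1}$. We also write $r^2f_t=\partial_s(h_1-\partial_sg)$, and let $zM_1(z-2)$ act on $h_1-\partial_sg$. This function lies in $H^{-1}$ and has derivative in $rL^2$, so it lies in $rL^2$ as well.

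By \eqref{Mbounds}, the right side of \eqref{conj} has norm $\lesssim\|h\|+\|h_1\|$. Also $\|r\tilde U(0)\|_2\lesssim\|rU(0)\|_2$ and $\|\tilde U\|\sim[U]$. Since $\nu^2=\kappa^2+\frac14$, the claim follows from Theorem~\ref{T:str}(a) with $\mu=\frac14$.
\end{proof}

Let $\cK$ be the retarded inverse of $\cP-\frac14$, acting on $L^2(\R\times\cC)$. The next lemma will let us commute it with a slowly varying gauge.

\begin{lemma}\label{L:local}
The operator $\cK$ is a norm limit of operators $\sum_{j\in\Z}\cT_j$, where $\cT_0$ has a kernel that is $C_c^\infty$ in $(t-t',s,\omega,s',\omega')$ and $\cT_j$ is its conjugate under the scaling $(t,s)\mapsto(e^{2j}t,s+j)$.
\end{lemma}

\begin{proof}
At time frequency $\tau$, $\cK$ corresponds to the operator on $L^2(\R^3)$ with kernel $-e^{i\sqrt\tau|x-y|}/(4\pi|x||x-y||y|)$. Let $1_j$ be the indicator of $\{j\leq s<j+1\}$. The Hilbert--Schmidt norm of $1_j\cK(\tau)1_k$ is $O(e^{-|j-k|/2})$. By orthogonality and scaling, it therefore suffices to approximate a single block $1_0\cK1_k$.

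The map $\tau\mapsto1_0\cK(\tau)1_k$ is norm continuous and takes compact values. It is $O(|\tau|^{-1/2})$ by the high-energy bound for the free resolvent. It is thus a uniform limit of finite sums of terms $\hat\chi(\tau)\langle\cdot,\phi\rangle\psi$, where $\chi,\phi,\psi\in C_c^\infty$ and $\phi,\psi$ are supported in the respective shells.
\end{proof}

\section{Stability}\label{S:stab}

We measure concentration by the scale-invariant quantity
\[
m(f;x,\lambda):=\lambda^{-1}\min_\theta\|f-e^{i\theta}\Phi\|_{L^2(B(x,\lambda))}.
\]

\begin{definition}
A closed interval $I$, possibly unbounded, is \emph{$\eta$-quiet} for $u$ if $m(u(t);x,\lambda)\leq\eta$ whenever $t\in I$, $x\in\R^3$, and $\lambda\leq|I|^{1/2}/\eta$.
\end{definition}

\begin{proposition}[Stability]\label{P:stab}
Given $B,\rho_0>0$, there is $\eta_0>0$ with the following property. Let $u,\tilde u$ be weak solutions of energy at most $B$, and let $I$ be $\eta_0$-quiet for both. If $\gamma>0$, assume also that $|v_\circ|,|\tilde v_\circ|\geq\rho_0$. Then
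\[
\sup_{t\in I}\|u(t)-\tilde u(t)\|_{L^2}\lesssim_{B,\rho_0}\inf_{t\in I}\|u(t)-\tilde u(t)\|_{L^2}.
\]
If this is finite, then $e^{-it\Delta}(u-\tilde u)(t)$ converges in $L^2$ at each infinite endpoint of $I$.
\end{proposition}

\begin{proof}
Let $I$ be $\eta$-quiet and put $L=(|I|/\eta)^{1/2}\leq\infty$. We write $o(1)$ for quantities that tend to zero with $\eta$, uniformly in everything else. By time translation and reversal, we may work on $[0,T]\subset I$ and bound $w:=v-\tilde v$ in terms of $\delta:=\|rw(0)\|_2<\infty$. Note that $TL^{-2}\leq\eta$, and that $rw\in C_tL^2$ by \eqref{holder}.

We first record what quietness gives. For $e^s\lesssim L$, the function $v$ is within $O(\eta)$ of a constant of modulus $c$ in $L^2(\cC_s)$. By interpolation with the $H^1$ bound,
\begin{equation}\label{Q1}
\min_\theta\|v-ce^{i\theta}\|_{L^5\cap L^\infty_sL^2_\omega(\cC_s)}=o(1)\qtq{for}e^s\lesssim L.
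\end{equation}
Next, $\lambda^{-1}\|u_\perp\|_{L^2(B(x,\lambda))}=o(1)$ for all $x$ and all $\lambda\leq L$. Indeed, if $|x|\leq\eta^{-1/4}\lambda$ we use a ball centered at the origin; otherwise we use $|u_\circ|+\Phi\lesssim r^{-1/2}$. Let $v^\sharp$ correspond to the Littlewood--Paley projection $P_{>1/L}u_\perp$. The refined Sobolev inequality $\|f\|_6\lesssim\|\nabla f\|_2^{1/3}\|f\|_{\dot B^{-1/2}_{\infty,\infty}}^{2/3}$ of \cite{GMO} and Bernstein's inequality give
\[
\|v^\sharp\|_6=o(1),\qquad |v_\perp-v^\sharp|\lesssim(r/L)^{1/2},\qquad (|v^\sharp|^4)_\circ\lesssim\|v^\sharp\|_6^3\|\partial_sv^\sharp\|_2=o(1).
\]
The same holds for $\tilde v$. Consequently, if $0\leq\zeta\lesssim o(1)+1_{r>L}+|v_\perp|+|\tilde v_\perp|$, then
\begin{equation}\label{Q2}
\zeta^4\leq V+Cr^2L^{-2},\qtq{where}V\geq0,\quad\|V\|_{L^\infty_t(L^\infty+L^{3/2})}+\|V_\circ\|_\infty=o(1).
\end{equation}
In particular, $\|\zeta^4z\|_N=o(1)\|z\|_S$ for every $z$.

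\smallskip
\textbf{Case I:} $\gamma<0$. We may take $\zeta=|v|+|\tilde v|$. Since $|(\cP+\gamma)w|\lesssim\zeta^4|w|$, both claims follow from Theorem~\ref{T:str}.

\smallskip
\textbf{Case II:} $\gamma=0$. With the same $\zeta$, the function $h=G(v)-G(\tilde v)$ obeys
\[
|h|\lesssim\zeta^4|w|\qtq{and}\Re(h\bar w)\geq\tfrac12(|v|^4+|\tilde v|^4)|w|^2.
\]
Let $h_1=h1_{\{\zeta^4\leq2V\}}$ and $h_2=h-h_1$. Then $|h_2|\lesssim r^2L^{-2}|w|$ and $|h_1|^2\lesssim V\Re(h_1\bar w)$. Put
\begin{gather*}
\delta'=\delta+\|r^{-1}h_2\|_{L^1_tL^2},\qquad H=\|h_1\|_{L^2_t(L^2+L^{6/5})}+\|(h_1)_\circ\|,\\
A(t)=\Re\int_0^t\langle w,h_1\rangle\,dt'\geq0 .
\end{gather*}
By \eqref{Q2} and H\"older, $H^2=o(1)A(T)$. By Theorem~\ref{T:str}(a), $\|w_\perp\|_S\lesssim\delta'+H$. Applying Lemma~\ref{L:oneside} to $w_\circ$, we deduce that for $t\leq T$,
\begin{equation}\label{critical}
\Lambda\|ry(t)\|_2^2+A(t)\leq2\delta'\|ry\|_{L^\infty_tL^2}+C_\Lambda H(\delta'+H).
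\end{equation}
Taking $\Lambda=1$ gives $\|rw\|_{L^\infty_tL^2}+A(T)^{1/2}\lesssim\delta'\leq\delta+C\eta\|rw\|_{L^\infty_tL^2}$. This is the first claim.

If $I\supset[0,\infty)$, then $h_2=0$ and $A(\infty)<\infty$. Restart the argument at a time $t_0\to\infty$, so that $H\to0$. As $\Lambda$ is arbitrary, \eqref{critical} shows that $\|ry\|_{L^\infty_tL^2}\to0$. The Duhamel term of $w_\perp$ is $O(H)$. Thus $e^{it\mathcal L_a}(u-\tilde u)(t)$ is Cauchy in $L^2$, and Theorem~\ref{T:str}(b) applies.

\smallskip
\textbf{Case III:} $\gamma>0$. This takes five steps.

\textbf{Step 1:} Choice of gauge. Fix a mollifier $\varphi\in C_c^\infty(-1,1)$ in the variable $s$. As $v_\circ$ is uniformly H\"older in $s$, we may choose it so that $|\varphi*v_\circ|\geq\rho_0/2$. Let $\Theta$ be a continuous argument of $\varphi*v_\circ$. By \eqref{cyl},
\[
\Theta_s=\Im\frac{\varphi'*v_\circ}{\varphi*v_\circ},\qquad r^2\Theta_t=\Re\frac{(e^{2s}\varphi)*(\partial_s^2v_\circ-G(v)_\circ)}{\varphi*v_\circ}.
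\]
These expressions and their $s$-derivatives are smooth functions of finitely many averages of $v$ and $G(v)$ over $\cC_s$. They are invariant under constant phase rotations and vanish on the vacua. So they are bounded, and by \eqref{Q1} they are $o(1)$ for $r\lesssim L$. Lemma~\ref{L:energy} shows that $\Theta_s$ and $v-ce^{i\Theta}$ are bounded in $H^1$.

Define $\tilde\Theta$ likewise, choosing the branch so that $\alpha:=\Theta-\tilde\Theta\to0$ as $s\to\infty$. Set
\begin{gather*}
\hat v=e^{i\alpha}\tilde v,\qquad z=v-\hat v,\qquad Z=e^{-i\Theta}z,\\
Y=\|z\|+\|\alpha_s\|,\qquad X=\|z\|_S+\|\alpha_s\|+\|r\alpha_s\|_{L^\infty_tL^2}.
\end{gather*}
We have $|\alpha_s|\lesssim\|w\|_{L^2(\cC_s)}$ and, by Hardy's inequality, $\|r\alpha\|_2\leq\|r\alpha_s\|_2$. Hence $\|rw\|_2\sim\|rz\|_2+\|r\alpha_s\|_2$ at each time, and $X<\infty$. Our goal is to show that $X\lesssim\delta$.

On $\cC_s$, compare $v$ with $e^{i\alpha(s)}\tilde v$ and use the phase invariance above. As $\|(|v_\perp|+|\tilde v_\perp|)^4z\|_1\lesssim\|z\|_3\leq\|z\|_2^{1/2}\|z\|_6^{1/2}$, this gives
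\begin{equation}\label{alpha}
\|\alpha_s\|_{L^2_tH^1}+\|r^2\alpha_t\|_{L^2_tH^1}\lesssim(XY)^{1/2}.
\end{equation}

\textbf{Step 2:} Reduction to $Y$. A computation shows that
\[
(\cP-\tfrac14)z=G(v)-G(\hat v)-\tfrac14z+(r^2\alpha_t-i\alpha_{ss}-\alpha_s^2)\hat v-2i\alpha_s\hat v_s.
\]
The function $\zeta=|v-ce^{i\Theta}|+|\hat v-ce^{i\Theta}|$ satisfies \eqref{Q2}, and
\[
|G(v)-G(\hat v)-4\gamma e^{i\Theta}\Re Z|\lesssim(\zeta+\zeta^4)|z|\lesssim(\eps+\eps^{-3}\zeta^4)|z|
\]
for every $0<\eps<1$. Together with \eqref{Q1} and \eqref{alpha}, this yields
\begin{equation}\label{zeq}
(\cP-\tfrac14)z=e^{i\Theta}g_0+g_1+1_{r>L}\,g_2-2i\alpha_s\hat v_s,
\end{equation}
where
\begin{gather*}
g_0=4\gamma\Re Z-\tfrac14Z+c(r^2\alpha_t-i\alpha_{ss}),\\
\|g_1\|_N=o(1)X,\qquad\|g_0\|+\|g_2\|+\|\alpha_s\hat v_s\|\lesssim(XY)^{1/2}.
\end{gather*}
Now use Theorem~\ref{T:str}(a), the bound \eqref{alpha}, and the identity
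\begin{equation}\label{trace}
\partial_t(r\alpha_s)^2=2\alpha_s\,(\partial_s-2)(r^2\alpha_t).
\end{equation}
They give $X\lesssim\delta+(XY)^{1/2}+o(1)X$, and so
\begin{equation}\label{XY}
X\lesssim\delta+Y.
\end{equation}

\textbf{Step 3:} Freezing the gauge. Let $\sigma=\frac12(v+\hat v)$. We claim that for $g\in L^2([0,T]\times\cC)$,
\begin{equation}\label{negligible}
\begin{gathered}
\|\cK(1_{r>L}\,g)\|+\|[\cK,e^{i\Theta}]g\|+\|\varphi*(\sigma_s\overline{\cK g})_\circ\|_{L^2_tH^1}=o(1)\|g\|,\\
\|\cK(\alpha_s\hat v_s)\|=o(1)X.
\end{gathered}
\end{equation}
Each expression is controlled by the operator norm of $\cK$, times $\|g\|$ or $X$. So by Lemma~\ref{L:local} we may replace $\cK$ by a fixed sum $\sum\cT_j$, whose terms have boundedly overlapping supports.

If $e^j\geq\eta^{1/4}L$, then $\cT_j$ restricted to $[0,T]$ has norm $\lesssim Te^{-2j}\leq\eta^{1/2}$. For the other $j$, the kernel is supported where $r,r'<L$, and $\Theta(t,s)-\Theta(t',s')=o(1)$ on its support. This handles the first two terms. In the last two, subtract from $\sigma$ or $\hat v$ the constant provided by \eqref{Q1} and integrate by parts in $s$. The derivative falls on the smooth kernel, on $\varphi$, or on $\alpha_s$, and \eqref{negligible} follows.

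From now on, $\cR$ denotes a quantity of the form $\delta+o(1)X$. Let $Z_0=\cK g_0$. By \eqref{zeq} and \eqref{negligible},
\begin{equation}\label{Z0}
\|z-\cK(e^{i\Theta}g_0)\|+\|Z-Z_0\|\lesssim\cR.
\end{equation}
The function $U:=Z_0+ic\alpha$ satisfies $\|rU(0)\|_2\lesssim\delta$ and
\[
\cP U=4\gamma\Re U+h,\qquad h=(4\gamma\Re-\tfrac14)(Z-Z_0),\qquad\|h\|\lesssim\cR.
\]

\textbf{Step 4:} Use of the mass law. To apply Lemma~\ref{L:model}, we must put $\Im h_\circ$ in divergence form. We have
\[
\nn-\tilde\nn=2\Re(\bar\sigma z)_\circ,\qquad\jj-\tilde\jj=\partial_s\Im(\bar\sigma z)_\circ+\tilde\nn\,\alpha_s+2\Im(\sigma_s\bar z)_\circ.
\]
Note that $\|1_{r\gtrsim L}\,z\|+\|1_{r\gtrsim L}\,\alpha_s\|\lesssim\eta^{1/2}X$. So \eqref{Q1}, \eqref{negligible}, and \eqref{Z0} imply
\[
\|(\bar\sigma z-cZ_0)_\circ\|+\|(\tilde\nn-c^2)\alpha_s\|+\|\varphi*(\sigma_s\bar z)_\circ\|_{L^2_tH^1}\lesssim\cR.
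\]
Therefore
\[
q_1:=\Re U_\circ-\tfrac1{2c}(\nn-\tilde\nn)\qtq{and}q_2:=\partial_s\Im U_\circ-\tfrac1c(\jj-\tilde\jj)
\]
obey $\|q_1\|+\|\varphi*q_2\|_{L^2_tH^1}\lesssim\cR$. By \eqref{mass} and the equation for $U$,
\[
\Im h_\circ=r^2\partial_tq_1+\partial_sq_2.
\]
Let $f=r^{-2}\varphi*(r^2q_1)$, so that $\|f\|_{L^2_tH^2}\lesssim\cR$ and $\|rf(0)\|_2\lesssim\delta$. Then $U-f$ solves the linearized equation with forcing $h-\cP f+4\gamma f$. The imaginary part of this forcing has spherical mean
\[
\Im h_\circ-\varphi*\Im h_\circ+\partial_s(\varphi*q_2).
\]
This is the $s$-derivative of a function of size $O(\cR)$ in $L^2_tH^1$. Lemma~\ref{L:model} and \eqref{Z0} now give
\begin{equation}\label{semi}
[Z+ic\alpha]\lesssim\cR.
\end{equation}

\textbf{Step 5:} Conclusion. By the definition of $\Theta$ and $\tilde\Theta$, the number
\[
e^{-i\Theta(s)}\int\varphi(s-s')\Bigl[z_\circ(s')+\bigl(1-e^{i(\alpha(s)-\alpha(s'))}\bigr)\hat v_\circ(s')\Bigr]\,ds'
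\]
is real. Let $p=\Im Z_\circ+c\alpha$. Taking imaginary parts and using \eqref{Q1} where $r\leq L$, we obtain $\|c\alpha-\varphi*p\|=o(1)X$. On the other hand, \eqref{semi} gives
\[
\|\Re Z\|+\|Z_\perp\|+\|p-\varphi*p\|+\|\varphi*p_s\|\lesssim\cR.
\]
Hence $\|z\|+\|\alpha_s\|_{L^2_tH^{-1}}\lesssim\cR$. Interpolating with \eqref{alpha}, we get $Y\lesssim\cR+(\cR X)^{1/2}$. By \eqref{XY}, $X\lesssim\delta$ once $\eta$ is small.

Suppose finally that $I\supset[0,\infty)$. The right side of \eqref{zeq} then lies in $N$ on the whole half-line, so $r^{-1/2}z$ is asymptotic in $L^2(\R^3)$ to a free wave. By \eqref{trace}, $(r\alpha_s)^2$ converges in $L^1_s$ as $t\to\infty$. The limit is zero because $\|\alpha_s\|<\infty$. Thus $\|r(w-z)\|_2\lesssim\|r\alpha_s\|_2\to0$.
\end{proof}

\begin{corollary}[Uniqueness]\label{C:unique}
Let $u,\tilde u$ be weak solutions with $u(t_0)=\tilde u(t_0)\in\cA$. If both energies are continuous at $t_0$, then $u=\tilde u$ near $t_0$.
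\end{corollary}

\begin{proof}
We have $u(t)\to u(t_0)$ in $\cE$ as $t\to t_0$. So for $t$ near $t_0$ the energy at large $|s|$ is uniformly small. As $v_\circ$ is jointly continuous, it stays away from zero if $\gamma>0$.

Moreover, $m(u(t_n);x_n,\lambda_n)\to0$ whenever $t_n\to t_0$ and $\lambda_n\to0$. If $|x_n|/\lambda_n$ is bounded, this follows from Lemma~\ref{L:energy}(a). If $|x_n|/\lambda_n\to\infty$, it follows from $|u_\circ|+\Phi\lesssim r^{-1/2}$ and the convergence of $u_\perp(t_n)$ in $L^6$. Thus short intervals about $t_0$ are quiet for $u$, and likewise for $\tilde u$.
\end{proof}

\begin{corollary}\label{C:free}
When $a=0$, every weak solution on $\R$ is one of the solutions of Theorem~\ref{T:free}.
\end{corollary}

\begin{proof}
Let $F$ be the closed set of times near which $u$ does not agree with such a solution. By Corollary~\ref{C:unique}, $u$ agrees with a single one on the closure of each component of $\R\setminus F$. Its energy is constant there.

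Suppose $F\neq\emptyset$. By Baire's theorem, the restriction to $F$ of the lower semicontinuous function $E(u(t))$ has a point of continuity $t_0$. For $t\notin F$ there is $t'\in F$ between $t$ and $t_0$ at which $u$ has the same energy. So $E(u(t))$ is continuous at $t_0$, and Corollary~\ref{C:unique} gives $t_0\notin F$, a contradiction.
\end{proof}

\section{Weak solutions and the virial estimate}\label{S:weak}

\begin{proposition}\label{P:exist}
Each $u_0\in\cA$ launches a weak solution on $\R$ with $u(t)\in\cA$ and $E(u(t))\leq E(u_0)$. In cases {\upshape(i)--(iii)} it can be chosen so that
\begin{equation}\label{LED}
\frac1{|J|}\int_JE\bigl(u(t);\{r\leq\eps|J|^{1/2}\}\bigr)\,dt\leq C(a,B)|\log\eps|^{-1/2}
\end{equation}
for all bounded intervals $J$ and all $0<\eps<\frac12$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} Approximation. Replace $G$ by $G_n(v)=(\min\{|v|,n\}^4-\gamma)v$. Let $W_n\leq W$ be its primitive that equals $W$ for $|v|\leq n$. A bound on the truncated energy controls $v_\circ$ uniformly in large $n$. So eventually $W_n(v_\circ)=W(v_\circ)$ and $W(v)\lesssim W_n(v)+|v_\perp|^6$. Also, $W_n+\frac\gamma2|\cdot|^2$ is convex. Hence Lemma~\ref{L:energy} holds for the truncated energies, uniformly in large $n$.

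Apply the Galerkin method in $H^1([-k,k]\times S^2)$, using subspaces that contain the data, and radial subspaces in case (iii). The approximations conserve the truncated energy. Testing with $v(t)-v(t')$ shows that they are equicontinuous in $L^2$. Let the dimension and then $k$ tend to infinity. We obtain a global weak solution of $\cP v=G_n(v)$ with truncated energy at most $E(u_0)$.

As $n\to\infty$, a subsequence converges as in Lemma~\ref{L:holder}. By lower semicontinuity, it remains to prove \eqref{LED} for the truncated problems, uniformly in $n$. We drop the index $n$ and rescale so that $J=[0,1]$.

\textbf{Step 2:} The virial identity. Suppose $\cP y=h$, with $y\in L^\infty_tH^1_{\rm loc}$ and $h\in L^\infty_tL^2_{\rm loc}$. For $\chi\in C_c^\infty(\R_s)$, mollification justifies the identity
\begin{equation}\label{virial}
\begin{aligned}
\frac d{dt}\int\chi r^2\Im(\bar yy_s)&=2\int\chi\bigl[|\nabla y|^2+\Re\bar h(y_s+y)\bigr]\\
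&\quad+\int\chi'\bigl[2|y_s|^2+\Re\bar hy\bigr]-\bigl(\tfrac12\chi'''+\chi''\bigr)|y|^2.
\end{aligned}
\end{equation}
Take $0\leq\chi\leq1$ supported in $[-\ell'-\ell,-\ell]$ and equal to one on $[-\ell',-2\ell]$, with $|\chi^{(k)}|\lesssim\ell^{-k}$. Write $A\approx0$ if $\int_0^1A\,dt=O(\ell^{-1/2})$ uniformly in $\ell'$. It suffices to show that $\int\chi(|\nabla v|^2+W(v))\approx0$.

The left side of \eqref{virial} is $\approx0$ because of the factor $r^2$. By Lemma~\ref{L:energy} and Cauchy--Schwarz, so is every term below that contains a derivative of $\chi$.

If $\gamma\leq0$, take $y=v$. Since $\Re\overline{G(v)}v_s=\partial_sW(v)$ and $\Re\overline{G(v)}v\geq2W(v)$, we are done. Assume henceforth that $\gamma>0$.

\textbf{Step 3:} The non-radial part in case (ii). Let $k=G(v)_\circ-G(v_\circ)$. The linear term of the Taylor expansion has mean zero, so $|k|\lesssim(|v_\perp|^2+|v_\perp|^5)_\circ$. Hence
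\begin{equation}\label{quad}
\|k\|_{L^2(\cC_s)}+\|(|v_\perp|^2)_\circ\|_{H^1(\cC_s)}+\|(\bar v_\perp\partial_sv_\perp)_\circ\|_{L^2(\cC_s)}\leq C\|\nabla v_\perp\|_{L^2(\cC_s)}^2,
\end{equation}
with $C$ absolute. Use \eqref{virial} with $y=v_\perp$, together with
\begin{gather*}
\Re(\overline{G(v)}\,v_\perp)_\circ\geq-\gamma(|v_\perp|^2)_\circ,\\
\Re(\overline{G(v)}\,\partial_sv_\perp)_\circ=\partial_s[W(v)_\circ-W(v_\circ)]-\Re\bar k\,\partial_sv_\circ.
\end{gather*}
As $\|\partial_sv_\circ\|_2\leq C\sqrt\gamma$ and $\chi$ varies by $O(1/\ell)$ on each $\cC_s$, we find
\[
\bigl(1-\tfrac\gamma2-C\sqrt\gamma\bigr)\int_0^1\!\!\int\chi|\nabla v_\perp|^2\lesssim\ell^{-1/2}.
\]
If $\gamma_0$ is small, then $\int\chi|\nabla v_\perp|^2\approx0$. By \eqref{quad}, we may now discard all terms that contain $k$ or $v_\perp$. In case (iii) there are none.

\textbf{Step 4:} The radial part. Write $v_\circ=\rho e^{i\theta}$, where $\rho\sim1$ by Lemma~\ref{L:energy}(b). Since $\cP v_\circ=G(v_\circ)+k$, every compactly supported real $p\in H^1(\R)$ satisfies
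\begin{equation}\label{phase}
-\int p\,r^2\theta_t=\int(p/\rho)_s\,\rho_s+p\bigl[\theta_s^2+\rho^4-c^4+\Re(k/v_\circ)\bigr].
\end{equation}
Take $y=v_\circ$ in \eqref{virial}. Next take $p=2\chi+\chi'$ in \eqref{phase}, whose left side is then $\frac d{dt}\int\chi r^2\theta_s$. These give, respectively,
\[
\int\chi\bigl[\rho_s^2+\rho^2(\theta_s^2+\rho^4-c^4)\bigr]\approx0,\qquad\int\chi\bigl[-\rho^{-2}\rho_s^2+\theta_s^2+\rho^4-c^4\bigr]\approx0.
\]
Subtracting $c^2$ times the second from the first, we obtain
\begin{equation}\label{Qzero}
\int\chi Q\approx0,\qquad Q:=(1+c^2\rho^{-2})\rho_s^2+(\rho^2-c^2)(\rho^4-c^4)+(\rho^2-c^2)\theta_s^2.
\end{equation}

Only the last term of $Q$ lacks a sign. To control it, define $\mu$ by
\[
r^2\mu=\int_{-\infty}^se^{2s'}(\nn-c^2)\,ds'.
\]
Then $\mu$ and $\mu_s$ are bounded. Since $\jj\in L^\infty_tL^2_s$, \eqref{mass} gives $r^2\mu_t=-2\jj$. Thus
\[
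\frac d{dt}\int\chi r^2\mu\,\theta_s=-2\int\chi\,\jj\,\theta_s-\int\bigl[\chi(\nn-c^2)+\chi'\mu\bigr]r^2\theta_t.
\]
Up to discarded terms, $\nn=\rho^2$ and $\jj=\rho^2\theta_s$. So \eqref{phase} yields $\int\chi(Q-2\rho^2\theta_s^2)\approx0$. With \eqref{Qzero}, this gives $\int\chi\theta_s^2\approx0$. Then \eqref{Qzero} gives $\int\chi(\rho_s^2+W(\rho))\approx0$. As $W(v)\lesssim W(\rho)+|v_\perp|^2+|v_\perp|^6$, the proof is complete.
\end{proof}

\begin{definition}
Let $\cW$ be the set of weak solutions on $\R$ that take values in $\cA$ and, in cases (i)--(iii), obey \eqref{LED}.
\end{definition}

This set is invariant under time translation and scaling. By Lemma~\ref{L:holder}, it is sequentially compact.

\section{Asymptotic states and profiles}\label{S:prof}

Let $\mathcal S_0=\{\psi:\hat\psi\in C_c^\infty(\R^3\setminus\{0\})\}$, which is dense in $\dot H^1$. By the dispersive estimate and density,
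\begin{equation}\label{disperse}
\|e^{it\Delta}\psi\|_{L^6}+\||x|^{-1}e^{it\Delta}\psi\|_{L^2}\to0\qtq{as}|t|\to\infty,\qtq{for all}\psi\in\dot H^1.
\end{equation}

\begin{lemma}[Weak asymptotic states]\label{L:states}
For each $u\in\cW$ there are $u_\pm\in\dot H^1$ with $\|\nabla u_\pm\|_2^2\leq2B$ and
\begin{equation}\label{transport}
|\langle u(t),e^{it\Delta}\psi\rangle-\langle u_\pm,\psi\rangle|\lesssim_\psi|t|^{-1/4}\qtq{for}\pm t\geq1,\quad\psi\in\mathcal S_0.
\end{equation}
The constant is uniform over $u$ and over translates of $\psi$. Moreover, for all $\psi\in\dot H^1$,
\begin{equation}\label{weakstate}
\langle Du(t),De^{it\Delta}\psi\rangle\to\langle\nabla u_\pm,\nabla\psi\rangle\qtq{as}t\to\pm\infty.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:energy}, $u(t)$ is bounded in $L^{6,\infty}(\R^3)$ and $\nabla u(t)$ in $L^{2,\infty}$. In particular, \eqref{nls} holds across the origin, and interpolation gives $\|u(\cdot+y)-u\|_{L^4}\lesssim|y|^{1/4}$. We also have $\||x+y|^{-2}-|x|^{-2}\|_{L^{4/3}}\lesssim|y|^{1/4}$. By H\"older, $F=a|x|^{-2}u+|u|^4u$ obeys
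\[
\|F(\cdot+y)-F\|_{L^{12/11,\infty}}\lesssim|y|^{1/4}.
\]
Choose $\phi\in\mathcal S_0$ with $\phi*\psi=\psi$ and $\hat\phi$ real. Since $\phi$ has mean zero, $\phi*F$ is bounded in $L^{12/11,\infty}$. Therefore
\[
\bigl|\tfrac d{dt}\langle u,e^{it\Delta}\psi\rangle\bigr|=|\langle\phi*F,e^{it\Delta}\psi\rangle|\lesssim_\psi\|e^{it\Delta}\psi\|_{L^{12,1}}\lesssim_\psi|t|^{-5/4}.
\]
This defines functionals $u_\pm$ on $\mathcal S_0$ satisfying \eqref{transport}.

Let $\Psi=e^{it\Delta}\psi$. Then $\langle Du,D\Psi\rangle=\langle u,-\Delta\Psi-\frac14|x|^{-2}\Psi\rangle$, and the potential term is $O(\|\Psi\|_{L^{6,1}})$, which tends to zero. As $\|D\Psi\|_2\leq\|\nabla\psi\|_2$, the remaining claims follow by duality and density.
\end{proof}

To $g=(t_0,x_0,\lambda)$ we associate the rescaling $u^g(t,x)=\lambda^{1/2}u(t_0+\lambda^2t,x_0+\lambda x)$ and the unitary operator $g\psi=e^{-it_0\Delta}[\lambda^{-1/2}\psi(\frac{\cdot-x_0}\lambda)]$ on $\dot H^1$. Then $u^g$ obeys \eqref{transport} with asymptotic states $g^{-1}u_\pm$. Because \eqref{transport} is uniform, we obtain the following principle.
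\begin{equation}\label{principle}
\text{If $u_n\in\cW$ and $u_n^{g_n}(t)\to U(t)$ in $L^2_{\rm loc}$ for all $t$, then $g_n^{-1}(u_n)_-\rightharpoonup U_-$.}
\end{equation}
Here $U_-$ is defined by \eqref{transport}, and the convergence is weak in $\dot H^1$.

\begin{lemma}[Profiles far from the origin]\label{L:far}
Let $u_n\in\cW$ and $g_n=(t_n,x_n,\lambda_n)$ with $|x_n|/\lambda_n\to\infty$. If $g_n^{-1}(u_n)_-\rightharpoonup0$, then $m(u_n(t_n);x_n,\lambda_n)\to0$.
\end{lemma}

\begin{proof}
After rescaling, the potential, $\Phi$, and $(u_n)_\circ$ all tend to zero locally uniformly, while $(u_n)_\perp$ stays bounded in $\dot H^1$. By \eqref{holder}, along a subsequence $u_n^{g_n}$ converges to a weak solution $U$ of \eqref{nls} with $a=0$. By \eqref{principle}, $U_-=0$. Corollary~\ref{C:free} and Theorem~\ref{T:free} then force $U=0$.
\end{proof}

\section{Precluding non-radiating solutions}\label{S:rigid}

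Throughout this section we are in one of the cases (i)--(iii). We first show that nothing self-similar can emerge from the vacuum.

\begin{proposition}\label{P:ss}
If $u\in\cW$ and $u(0)$ is a vacuum, then
\[
\lim_{T\to\infty}\frac1{\log T}\int_1^T\|u(\pm t)-u(0)\|_{L^2}^2\,\frac{dt}{t^2}=0.
\]
\end{proposition}

\begin{proof}
If $\gamma\leq0$, then $u(0)=0$, and integrating \eqref{mass} gives $u=0$. So let $\gamma>0$. By symmetry we may take $v(0)=c$ and $t>0$.

In case (ii), we have $\cP v_\perp=(G(v)-G(v_\circ))_\perp$ and $|G(v)-G(v_\circ)|\leq C(\gamma+|v_\perp|^4)|v_\perp|$. On bounded intervals, Theorem~\ref{T:str}(a) gives $\|v_\perp\|_S\leq C\gamma\|v_\perp\|_S$ with $C$ absolute. Hence, if $\gamma_0$ is small, $v$ is radial in both cases (ii) and (iii).

Let $w=v-c$. It is bounded, and
\[
|\cP w|\lesssim|w|,\qquad\|w_s\|_2\lesssim1,\qquad\|rw(t)\|_2^2\lesssim t.
\]
The quantity $M(t)=\int\min\{r,R\}^2r^2|w|^2$ obeys $|M'|\lesssim M^{1/2}+t$, uniformly in $R$. So $\|r^2w(t)\|_2\lesssim t$.

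Introduce $\tau=\log t$, $y=r/\sqrt t$, and $\Psi=e^{-iy^2/8}y^{1/2}w$. Then
\[
i\Psi_\tau+\Psi_{yy}+\tfrac{y^2}{16}\Psi+\tfrac i2\Psi=F,\qquad|F|\leq C_0y^{-2}|\Psi|.
\]
Fix $0<y_0<1$. The functions $(1+y)\Psi$ and $1_{y>y_0/2}\Psi_y$ are bounded in $L^2(dy)$, uniformly in $\tau$. We must show that the average of $\int|\Psi|^2\,dy$ over $0\leq\tau\leq\tau_1$ tends to zero as $\tau_1\to\infty$.

Let $\chi$ be a smooth step from $0$ at $y=y_0/2$ to $1$ at $y=y_0$. For $1\ll\lambda\ll R$, set
\[
k(y)=\frac1{2(y+R)}+\frac{\lambda R^2}{(y+R)^2},\qquad\phi(y)=\int_0^yk,\qquad f=e^\phi\chi\Psi.
\]
With $F_1=\chi F+2\chi'\Psi_y+\chi''\Psi$, the Morawetz identity with weight $e^{2\phi}$ reads
\begin{align*}
\frac d{d\tau}\Im\int\bar ff_y\,dy&=\int4k|f_y|^2-\Im(\bar ff_y)+2e^\phi\Re(\bar F_1f_y)\\
&\qquad+\bigl(\tfrac y8+2kk'-k''\bigr)|f|^2\,dy.
\end{align*}
Since $e^{2\phi}\lesssim_{\lambda,R}1+y$, all terms converge absolutely and $\Im\int\bar ff_y$ is bounded in $\tau$. The identity is justified by mollification and a cutoff at infinity.

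The region $y\leq y_0$ contributes $O_{y_0}(\lambda^3e^{2\lambda y_0})$. For $y\geq y_0$, completing the square in $|f_y|$ bounds the integrand below by
\begin{equation}\label{bracket}
\Bigl[\frac y8\Bigl(1-\frac{(1+2C_0y^{-2})^2}{2yk}\Bigr)+2kk'-k''\Bigr]|f|^2.
\end{equation}
Let $\kappa=\lambda R^2y/(y+R)^2$, so that $y\kappa\geq\lambda y_0^2/4$. If $\lambda$ is large in terms of $y_0$, then for all $R\geq1$ and $y\geq y_0$,
\[
2yk\geq1+\kappa\qtq{and}(1+2C_0y^{-2})^2\leq1+\tfrac\kappa2.
\]
The first term in the bracket is then at least $\frac1{32}\min\{y,y\kappa\}\geq y_0/32$. The others are $O(\lambda^2/R)$. So for large $R$, \eqref{bracket} is at least $\frac{y_0}{64}|f|^2$, and also $2\phi\geq3\lambda y_0$ for $y\geq2y_0$. Integrating in $\tau$, we find
\[
\limsup_{\tau_1\to\infty}\frac1{\tau_1}\int_0^{\tau_1}\!\!\int_{2y_0}^\infty|\Psi|^2\,dy\,d\tau\lesssim_{y_0}\lambda^3e^{-\lambda y_0}.
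\]
Let $\lambda\to\infty$. As $\int_0^{2y_0}|\Psi|^2\,dy\lesssim y_0^2$, it remains only to let $y_0\to0$.
\end{proof}

We denote the set of \emph{concentration points} of $u$ by
\[
\Sigma_\eta(u):=\{(t,x,\lambda):m(u(t);x,\lambda)\geq\eta\}.
\]

\begin{theorem}\label{T:rigid}
If $u\in\cW$ and $u_-=0$, then $u$ is a vacuum.
\end{theorem}

\begin{proof}
By \eqref{principle}, the set $\cW_0=\{u\in\cW:u_-=0\}$ is sequentially compact. It is invariant under time translation and scaling. Let $\Sigma=\Sigma_{\eta_0}$, with $\eta_0$ from Proposition~\ref{P:stab}.

\textbf{Step 1:} If $(-\infty,T]$ is $\eta_0$-quiet for $u\in\cW_0$, then $u$ is a vacuum there.

Apply Proposition~\ref{P:stab} to $u$ and $u(\cdot-h)$, where $h>0$. Then $e^{-it\Delta}(u(t)-u(t-h))$ converges in $L^2$ as $t\to-\infty$. By \eqref{transport}, the limit is zero. The same proposition now shows that $u$ is static on $(-\infty,T]$. By \eqref{LED}, its energy vanishes.

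\textbf{Step 2:} There is $R$ with the following property. If $u\in\cW_0$ and $(t,x,\lambda)\in\Sigma(u)$, then $|x|\leq R\lambda$, and there is $(t',x',\lambda')\in\Sigma(u)$ with
\[
R^{-1}\leq\lambda'/\lambda\leq R\qtq{and}R^{-1}\leq(t-t')/\lambda^2\leq R.
\]

The first claim follows from Lemma~\ref{L:far}. Suppose the second fails for $R=n\to\infty$. Normalize $t=0$ and $\lambda=1$, and pass to a limit $U\in\cW_0$. Then $U(0)$ is not a vacuum, but $(-\infty,0]$ is $\eta_0$-quiet for $U$. This contradicts Step~1.

\textbf{Step 3:} Suppose that $u\in\cW_0$ is not a vacuum. By Step~1, $\Sigma(u)\neq\emptyset$. By Step~2, it contains a chain $(t_k,x_k,\lambda_k)_{k\geq0}$ with
\[
t_k-t_{k+1}\sim\lambda_k^2,\qquad\lambda_{k+1}\sim\lambda_k,\qquad|x_k|\lesssim\lambda_k.
\]
Let $t_*=\lim t_k$ if this limit is finite, and $t_*=t_0$ otherwise. Put $d_k=|t_k-t_*|$. For $k\geq1$ we have $\lambda_k^2\lesssim d_k$, and hence $d_{k+1}\sim d_k$. In the first case $d_k\to0$ and we consider small $d>0$. In the second, $d_k\to\infty$ and we consider large $d$. We claim that
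\begin{equation}\label{ssim}
\text{for each such $d$ there is $k$ with }\lambda_k^2\sim d_k\sim d.
\end{equation}

Let $J$ be the union of those intervals $[t_{k+1},t_k]$ that meet $\{d\leq|t-t_*|\leq2d\}$. Then $|J|\sim d$, and $d_k\sim d$ for each of them. By \eqref{holder}, $m(u(t);x_k,\lambda_k)\geq\eta_0/2$ on a fixed fraction of $[t_{k+1},t_k]$. At those times the energy in $\{r\leq(R+1)\lambda_k\}$ is $\gtrsim1$. Indeed, otherwise a rescaled limit would be a vacuum on that ball. So \eqref{LED} prevents all of these $\lambda_k$ from being small compared to $|J|^{1/2}$. This proves \eqref{ssim}.

\textbf{Step 4:} Let $U\in\cW$ be a limit of the rescalings $u^{(t_*,0,\mu)}$, where $\mu\to0$ in the first case and $\mu\to\infty$ in the second. Since $u(t_*)$ has finite energy, $U(0)$ is a vacuum. By \eqref{ssim}, for every $d>0$ there is a time $t$, of fixed sign, with $|t|\sim d$ and $\|U(t)-U(0)\|_{L^2}^2\gtrsim d$. By \eqref{holder}, this lower bound persists on an interval of length $\gtrsim d$. That contradicts Proposition~\ref{P:ss}.
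\end{proof}

\section{Global well-posedness and scattering}\label{S:proof}

\begin{proposition}[Uniform bounds]\label{P:count}
There is $M=M(a,B)$ such that, for every $u\in\cW$, the real line is a union of at most $M$ intervals that are $\eta_0$-quiet for $u$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:energy}, $\sup_{x,\lambda}m(f;x,\lambda)\to0$ as $E(f)\to0$; one argues as in Corollary~\ref{C:unique}. So in case (iv), $\R$ itself is quiet if $\eps(a)$ is small. We turn to the other cases.

The set $\{g^{-1}u_-:u\in\cW,\ g\in\Sigma(u)\}$ is bounded in $\dot H^1$. Suppose that a sequence in it tends weakly to zero. By Lemma~\ref{L:far}, the ratios $|x_n|/\lambda_n$ are bounded. A subsequence of $u_n^{(t_n,0,\lambda_n)}$ then converges to some $U\in\cW$ that is not a vacuum and has $U_-=0$. This contradicts Theorem~\ref{T:rigid}. Hence all elements of the weak closure of our set have norm at least some $\delta>0$.

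Define
\[
\operatorname{dist}(g,g')=\Bigl|\log\frac\lambda{\lambda'}\Bigr|+\frac{|x-x'|^2+|t-t'|}{\lambda\lambda'}.
\]
If $\operatorname{dist}(g_n,g_n')\to\infty$, then $\langle g_n\psi,g_n'\psi'\rangle_{\dot H^1}\to0$ for all $\psi,\psi'\in\dot H^1$; see \cite{Ker}. Suppose that $u_n\in\cW$ and that $g_n^1,\dots,g_n^J\in\Sigma(u_n)$ have mutual distances tending to infinity. Along a subsequence, $(g_n^j)^{-1}(u_n)_-\rightharpoonup\psi^j$. Expanding $\|(u_n)_--\sum_jg_n^j\psi^j\|_{\dot H^1}^2\geq0$, we get
\[
J\delta^2\leq\sum_j\|\psi^j\|_{\dot H^1}^2\leq2B.
\]

It follows that there is $R$ with this property. For each $u\in\cW$ there are at most $2B/\delta^2$ pairs $(t^j,\lambda^j)$ such that every $(t,x,\lambda)\in\Sigma(u)$ satisfies
\[
|t-t^j|\leq R(\lambda^j)^2\qtq{and}\lambda\geq\lambda^j/R
\]
for some $j$. Divide each interval $|t-t^j|\leq2R(\lambda^j)^2$ into boundedly many pieces of length less than $(\eta_0\lambda^j/R)^2$. All the division points together cut $\R$ into quiet intervals.
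\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Propositions~\ref{P:stab} and~\ref{P:count}, all $u,\tilde u\in\cW$ obey
\begin{equation}\label{global}
\sup_{t\in\R}\|u(t)-\tilde u(t)\|_{L^2}\lesssim\inf_{t\in\R}\|u(t)-\tilde u(t)\|_{L^2}.
\end{equation}
So an element of $\cW$ is determined by its value at any one time. By Proposition~\ref{P:exist}, each $u_0\in\cA$ occurs as such a value. Applying that proposition from an arbitrary initial time $t'$ gives $E(u(t))\leq E(u(t'))$. Thus energy is conserved.

Let $u_{0,n}\to u_0$ in $\cA$ and $t_n\to t$. By compactness of $\cW$ and uniqueness in $\cW$, $u_n(t_n)\to u(t)$ in $L^2_{\rm loc}$. The energies converge, so the convergence holds in $\cE$. In particular, $u\in C(\R;\cE)$. Corollary~\ref{C:unique} gives uniqueness in this class, and \eqref{global} gives \eqref{lip}.

We prove \eqref{scat} as $t\to+\infty$; the other direction is symmetric. By \eqref{disperse} and \eqref{weakstate},
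\begin{equation}\label{expand}
\lim_{t\to\infty}E\bigl(u(t)+e^{it\Delta}\psi\bigr)=E(u)-\tfrac12\|\nabla u_+\|_2^2+\tfrac12\|\nabla(u_++\psi)\|_2^2
\end{equation}
for all $\psi\in\dot H^1$. So existence and uniqueness of the scattering state both follow once we show that $E(u)\leq\frac12\|\nabla u_+\|_2^2$. Suppose instead that $E(u)=\frac12\|\nabla u_+\|_2^2+2\delta$ with $\delta>0$.

Choose $s_0$ large. On $\cC_{s_0}$, glue the part of $v(0)$ lying to the right to the nearest constant of modulus $c$ on the left. This produces $\tilde u_0\in\cA$ with $E(\tilde u_0)\leq\delta$ and $u_0-\tilde u_0\in L^2$. Let $\tilde u\in\cW$ be the corresponding solution. By Propositions~\ref{P:stab} and~\ref{P:count}, $e^{-it\Delta}(u-\tilde u)(t)$ converges in $L^2$. By \eqref{transport}, the limit is $\psi:=u_+-\tilde u_+$.

Let $f_n=\tilde u(n)+e^{in\Delta}\psi$. Then $\|f_n-u(n)\|_{L^2}\to0$. Applying \eqref{expand} to $\tilde u$, we find
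\[
\lim_{n\to\infty}E(f_n)\leq\delta+\tfrac12\|\nabla u_+\|_2^2=E(u)-\delta.
\]
So $f_n\in\cA$ for large $n$. Let $u_n\in\cW$ satisfy $u_n(n)=f_n$. By \eqref{global}, $\|u_n(0)-u_0\|_{L^2}\to0$. Lower semicontinuity gives $E(u)\leq\lim E(f_n)\leq E(u)-\delta$, which is absurd.
\end{proof}

\section{Sharpness of the threshold}\label{S:sharp}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
With $T=\tanh(\sqrt\gamma\,s)$, define
\[
K(s)=c\sqrt2\,T\,(3-T^2)^{-1/2}.
\]
This function increases from $-c$ to $c$ and satisfies $K'=\sqrt{2W(K)}$. Hence $K''=G(K)$, and $E(K)=E_*$ by \eqref{Estar}. So $|x|^{-1/2}K(\log|x|)$ is the required radial solution.

Now let $\gamma\geq5$. Consider the finite-energy functions on $\cC$ with
\[
v(-s,\omega)=\overline{v(s,\omega)}\qtq{and}v(s,-\omega)=-\overline{v(s,\omega)}.
\]
This class is closed under $L^2_{\rm loc}$ limits of bounded energy, so it contains a minimizer of $E$. Both symmetries preserve $E$, so the minimizer is a static solution. Its energy is positive, because the class contains no vacuum.

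The class does contain $iK+\eps f$, where $f=\omega_3\sech(\sqrt\gamma\,s)$. As $K^4\leq\gamma T^4$, the second derivative of the energy at $\eps=0$ is
\[
\int_\cC|\nabla f|^2+(K^4-\gamma)f^2\leq\frac{4\pi}{3\sqrt\gamma}\Bigl[4+\gamma\bigl(\tfrac23+\tfrac25-2\bigr)\Bigr]<0.
\]
So the minimizer has energy less than $E_*$. It is not radial: a radial member of the class vanishes at $s=0$, which Lemma~\ref{L:energy}(b) forbids.

Finally, suppose that a static solution $u$ satisfies \eqref{scat}. By \eqref{disperse}, $De^{it\Delta}u_+\rightharpoonup0$ in $L^2$ and $e^{it\Delta}u_+\to0$ in $L^6$. Lower semicontinuity then gives $E(u)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} J.-M. Bouclet and H. Mizutani, \emph{Uniform resolvent and Strichartz estimates for Schr\"odinger equations with critical singularities.} Trans. Amer. Math. Soc. \textbf{370} (2018), 7293--7333.

\bibitem{Bo} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case.} J. Amer. Math. Soc. \textbf{12} (1999), 145--171.

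\bibitem{BDG} L. Bruneau, J. Derezi\'nski, and V. Georgescu, \emph{Homogeneous Schr\"odinger operators on half-line.} Ann. Henri Poincar\'e \textbf{12} (2011), 547--590.

\bibitem{BPST} N. Burq, F. Planchon, J. Stalker, and A. S. Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger equations with the inverse-square potential.} J. Funct. Anal. \textbf{203} (2003), 519--549.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$.} Ann. of Math. \textbf{167} (2008), 767--865.

\bibitem{DKM} T. Duyckaerts, C. Kenig, and F. Merle, \emph{Classification of radial solutions of the focusing, energy-critical wave equation.} Camb. J. Math. \textbf{1} (2013), 75--144.

\bibitem{FH} R. Froese and I. Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators.} Comm. Math. Phys. \textbf{87} (1982), 429--447.

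\bibitem{GMO} P. G\'erard, Y. Meyer, and F. Oru, \emph{In\'egalit\'es de Sobolev pr\'ecis\'ees.} S\'eminaire \'E.D.P. 1996--1997, Exp. IV, \'Ecole Polytechnique.

\bibitem{GV} B. Guerch and L. V\'eron, \emph{Local properties of stationary solutions of some nonlinear singular Schr\"odinger equations.} Rev. Mat. Iberoamericana \textbf{7} (1991), 65--114.

\bibitem{GNT} S. Gustafson, K. Nakanishi, and T.-P. Tsai, \emph{Scattering theory for the Gross--Pitaevskii equation in three dimensions.} Commun. Contemp. Math. \textbf{11} (2009), 657--707.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates.} Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{Ker} S. Keraani, \emph{On the defect of compactness for the Strichartz estimates of the Schr\"odinger equations.} J. Differential Equations \textbf{175} (2001), 353--392.

\bibitem{KMVZZ} R. Killip, C. Miao, M. Visan, J. Zhang, and J. Zheng, \emph{The energy-critical NLS with inverse-square potential.} Discrete Contin. Dyn. Syst. \textbf{37} (2017), 3831--3866.

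\bibitem{Liu} X. Liu, \emph{Global well-posedness and scattering for the mass-critical NLS with an inverse-square potential.} Preprint \texttt{arXiv:2612.07336}.

\bibitem{Miz} H. Mizutani, \emph{Remarks on endpoint Strichartz estimates for Schr\"odinger equations with the critical inverse-square potential.} J. Differential Equations \textbf{263} (2017), 3832--3853.

\bibitem{SM} H. Sakaguchi and B. A. Malomed, \emph{Suppression of the quantum-mechanical collapse by repulsive interactions in a quantum gas.} Phys. Rev. A \textbf{83} (2011), 013607.

\bibitem{Suz} T. Suzuki, \emph{Solvability of nonlinear Schr\"odinger equations with some critical singular potential via generalized Hardy--Rellich inequalities.} Funkcial. Ekvac. \textbf{59} (2016), 1--34.

\bibitem{Tao05} T. Tao, \emph{Global well-posedness and scattering for the higher-dimensional energy-critical nonlinear Schr\"odinger equation for radial data.} New York J. Math. \textbf{11} (2005), 57--80.

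\bibitem{Tao07} T. Tao, \emph{A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations.} Dyn. Partial Differ. Equ. \textbf{4} (2007), 1--53.

\bibitem{Yang} K. Yang, \emph{Scattering of the energy-critical NLS with inverse square potential.} J. Math. Anal. Appl. \textbf{487} (2020), 124006.

\end{thebibliography}
\end{document}
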